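\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rat}{\dashrightarrow}

\newtheoremstyle{numfirst}{}{}{\itshape}{}{\bfseries}{}{ }
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}.}
\theoremstyle{numfirst}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{subsection}

\begin{document}

\title{Inseparable fibrations and Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of any positive characteristic, every
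variety of dimension $n$ is birationally a fibre space over a smooth variety
of general type of dimension $m$, for each $m$ with $2\le m<n$. When $m=n-1$,
the fibres can be given arbitrarily large geometric genus. In particular, there
is a smooth rational threefold fibred over a surface of general type in curves
of general type. Thus Iitaka's inequality, which is known for separable
fibrations in curves, fails for inseparable ones.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field, and let $E$ be a subfield of
$k(t_1,t_2,t_3)$ of transcendence degree two over $k$. In characteristic zero,
Castelnuovo's theorem says that $E$ is rational. In characteristic $p$,
Zariski~\cite{Zariski} showed that this remains true if the extension is
separable, and that it is false in general. The usual counterexamples are
obtained by finding $E$ inside $k(t_1,t_2)$, with finite index. They disappear
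as soon as $E$ is replaced by its algebraic closure in $k(t_1,t_2,t_3)$. One
might therefore hope that it is enough to assume $E$ algebraically closed in
the larger field, although this is weaker than separability, as an example of
Mac Lane shows~\cite{MacLane}.

This is the first case of a broader question. Call a dominant map $f\colon
V\rat X$ a \emph{fibration} if $k(X)$ is algebraically closed in $k(V)$. For a
morphism of smooth projective varieties, this means $f_*\sO_V=\sO_X$. Iitaka's
inequality for such a morphism is
\[
\kappa(V)\ \ge\ \kappa(X)+\kappa(F),
\]
where $F$ is the fibre. In characteristic $p$ the last term can be read in two
ways: as the Kodaira dimension of the generic fibre, which is a regular scheme
over $k(X)$, or as that of a smooth model of the reduced geometric generic
fibre. In characteristic zero, Viehweg proved the inequality when the fibres
are curves~\cite{Viehweg1} and when the base is of general
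type~\cite{Viehweg2}. Does either theorem hold for all fibrations in
characteristic $p$, at least on the second reading and for large $p$?

There are several positive results. Chen and Zhang~\cite{CZ} proved the
inequality, on both readings, for separable fibrations in curves.
Patakfalvi~\cite{Patakfalvi} proved it over a base of general type, under
hypotheses on the singularities and the Hasse--Witt matrix of the geometric
generic fibre. Ejiri and Zhang~\cite{EZ} proved it for threefolds over curves
when $p>5$ and that fibre is smooth. In the other direction, Cascini, Ejiri,
Koll\'ar, and Zhang~\cite{CEKZ} showed that it can fail on the first reading.
Their examples have relative dimension at least two and uniruled geometric
fibres, and so they decide neither the case of curves nor the second reading.

We show here that the answer is no in every characteristic, and that the
failure has nothing to do with the choice of $V$.

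\begin{thm*}
Let $k$ be algebraically closed of characteristic $p$, let $q>1$ be a power of
$p$, and let $X\subset\PP^{m+1}$ be the Fermat hypersurface of degree $q+1$ and
dimension $m\ge2$. Then every variety $V$ of dimension greater than $m$ admits
a fibration $V\rat X$. If $\dim V=m+1$, the fibration can be chosen so that
its reduced geometric generic fibre has arbitrarily large geometric genus.
\end{thm*}

The canonical bundle of $X$ is ample as soon as $q>m+1$. The range of
dimensions cannot be enlarged: by L\"uroth's theorem a rational variety has no
fibration over a curve of positive genus, and a fibration of relative
dimension zero is birational.

Section one gives a way of recognizing a fibration. The differential of an
inseparable map is nowhere surjective, but its images at the various points of
one fibre may together span the tangent space of the base. When they do, no new
function on the base can become a $p$-th power.

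In section two, we construct one such map from a rational variety to $X$. The
geometry we use is known. A general tangent line meets $X$ with multiplicity
$q$, and hence in just one further point. For $q=2$ this is the classical
tangent construction on a cubic~\cite{Kollar}, and the analogy with cubics has
been developed for all $q$ by Cheng~\cite{Cheng}. We also use the purely
inseparable parametrization of $X$, which goes back to Shioda~\cite{Shioda}.
What we add is the observation that following the parametrization by the
tangent construction produces a fibration. In section three, a Bertini argument
replaces the source by an arbitrary variety, and in section four we increase
the genus of the fibres.

Section five shows that, when the base is a surface, our criterion is also
necessary. This has the following consequence.

\begin{thm*}
If a smooth projective surface is the base of a fibration from some rational
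variety, then it is the base of a fibration from every variety of dimension at
least three. Such a surface is simply connected and has no non-zero symmetric
differentials of positive degree.
\end{thm*}

The last section draws the conclusion about Kodaira dimension.

\begin{thm*}
In every positive characteristic, every threefold has a smooth projective model
$V$ with a morphism $f\colon V\to X$ to a smooth projective surface such that
\[
f_*\sO_V=\sO_X,\qquad \kappa(X)=2,\qquad \kappa(F)=1,
\]
on both readings of $\kappa(F)$. Thus Iitaka's inequality fails for a model of
every threefold that is not of general type, and in particular for a model of
$\PP^3$.
\end{thm*}

We should be clear about what is not proved. The geometric generic fibres of
these counterexamples are non-reduced, as the theorem of Chen and Zhang
requires. We have nothing to say about Iitaka's conjecture for fibrations whose
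geometric generic fibre is smooth. Nor do we know whether the two necessary
conditions in the second theorem suffice for a unirational surface to be the
base of a fibration from $\PP^3$.

\section*{Conventions}

The field $k$ is algebraically closed of characteristic $p>0$. Varieties are
integral and defined over $k$, and points are $k$-points unless another field
is named. Throughout, $X$ is a smooth variety of dimension $m\ge2$.

We say that a dominant map $V\rat X$ \emph{has irreducible fibres} if its
generic fibre is geometrically irreducible. This is equivalent to $k(X)$ being
separably closed in $k(V)$ \cite[4.5.9]{EGA}. For a morphism, it implies that
all fibres over some dense open subset of $X$ are geometrically
irreducible~\cite[9.7.7]{EGA}. The fibres need not be reduced.

Since $k$ is perfect, a rational function $h$ on a variety is a $p$-th power if
and only if $dh=0$.

\section{Spanning maps}

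\subsection{}\label{spanning}
Let $f\colon V\rat X$ be a dominant map with irreducible fibres. After
shrinking $V$, we may suppose that $V$ is smooth and that $f$ is a flat
morphism. The $r$-fold fibre power
\[
V^r_X=V\times_X\cdots\times_XV
\]
is then flat over $X$ with irreducible generic fibre. It is therefore
irreducible, of dimension $r\dim V-(r-1)m$.

Let $S(f)\subseteq V^m_X$ be the set of tuples $(v_1,\dots,v_m)$, with common
image $x$, such that
\[
df(T_{v_1}V)+\dots+df(T_{v_m}V)=T_xX.
\]
It is open, being the locus where a map of vector bundles is surjective. We say
$f$ is \emph{spanning} if $S(f)$ is not empty. In that case $S(f)$ is dense in
$V^m_X$, so the condition does not depend on how $V$ was shrunk, and the image
of $S(f)$ in $X$ is dense. Note that a spanning map is by definition dominant
with irreducible fibres.

\begin{prop}\label{criterion}
A spanning map is a fibration.
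\end{prop}

\begin{proof}
Put $E=k(X)$ and $L=k(V)$. The algebraic closure of $E$ in $L$ is purely
inseparable over $E$. If it is larger than $E$, there is an element $h\in E$
which is a $p$-th power in $L$ but not in $E$. Then $dh\ne0$ and $f^*dh=0$.
Choose a point $x$ in the image of $S(f)$ at which $h$ is regular and $dh$ does
not vanish. The covector $(dh)_x$ kills $df(T_vV)$ for every $v$ above $x$, and
these subspaces span $T_xX$. This is a contradiction.
\end{proof}

\begin{lemma}\label{separable}
Let $f\colon V\rat X$ be spanning, and let $g\colon V'\rat V$ be dominant and
separable. If $fg$ has irreducible fibres, then it is spanning.
\end{lemma}

\begin{proof}
Shrink $V'$ and $V$ until they are smooth, $f$ is flat, and $g$ is a smooth
surjective morphism. Any lift of a tuple in $S(f)$ then lies in $S(fg)$.
\end{proof}

\section{The Fermat hypersurface}

\subsection{}\label{setup}
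Let $q>1$ be a power of $p$. For vectors $x,y$ with $m+2$ coordinates in an
extension of $k$, write
\[
\beta(x,y)=\sum_{i=0}^{m+1}x_iy_i^q .
\]
In this section, $X\subset\PP^{m+1}$ is the smooth hypersurface $\beta(x,x)=0$.
Its tangent hyperplane at $x$ is
\[
H_x=\{z \mid \beta(z,x)=0\}.
\]
We write $x^{(r)}$ for the vector with coordinates $x_i^r$. Then
\begin{equation}\label{swap}
\beta(z,x)^q=\beta(x^{(q^2)},z).
\end{equation}

Call a point $x$ of $X$, over any field, \emph{good} if
\[
\beta(x,x^{(q^2)})=\sum_i x_i^{q^3+1}\ne0 .
\]
This polynomial defines a smooth, hence irreducible, hypersurface of degree
greater than $q+1$. So it does not vanish on $X$, and the generic point of $X$
is good. If $x$ is a good point, then so is $x^{(1/q^2)}$.

The following lemma is Shioda's~\cite{Shioda} when $m=2$, and the computation
is the same for all $m$.

\begin{lemma}\label{shioda}
The field $k(X)$ has a finite purely inseparable extension which is rational
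over $k$.
\end{lemma}

\begin{proof}
All non-degenerate Hermitian forms of a given rank over $\FF_{q^2}$ are
equivalent. After a linear change of coordinates, used only in this proof, the
equation of $X$ is therefore
\[
x_0x_1^q+x_1x_0^q+x_2x_3^q+x_3x_2^q+\sum_{i\ge4}x_i^{q+1}=0 .
\]
Work in the chart $x_1=1$, adjoin an element $s$ with $s^q=x_3$, and put
$u=x_0+sx_2$. The equation becomes
\[
u^q+u+(s^{q^2}-s)\,x_2+\sum_{i\ge4}x_i^{q+1}=0 .
\]
Since $s$ is not constant, we can solve for $x_2$, and then for $x_0$. Thus
$k(X)(s)$ is generated by the $m$ elements $s,u,x_4,\dots,x_{m+1}$.
\end{proof}

\begin{lemma}\label{section}
Let $K$ be an extension of $k$, and let $x\in X(K)$ be good. Then the scheme
$X_K\cap H_x$ is geometrically integral and is rational over $K$.
\end{lemma}

\begin{proof}
Write the affine cone over $H_x$ as $Kx\oplus W_0$, where $\dim W_0=m$. For
$y\in W_0$, we have
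\[
\beta(\lambda x+y,\lambda x+y)=\lambda A(y)+B(y),
\]
where $A(y)=\beta(x,y)$ and $B(y)=\beta(y,y)$. It is enough to show that $A$
is non-zero and prime to $B$ over $\bar K$. For then $\lambda A+B$ is
irreducible over $\bar K$, and the formula $\lambda=-B/A$ identifies a dense
open subset of its zero locus with one of $\PP(W_0)$.

So assume $K=\bar K$. Then $A=a^q$ for a linear form $a$ on $W_0$. Since $x$ is
good, $x$ and $x^{(q^2)}$ span a two-dimensional space $\Pi$. The subspace
\[
\Lambda=\{z\mid \beta(y,z)=0\text{ for all }y\in\Pi\}
\]
has dimension $m$, and by~(\ref{swap}) it equals $Kx\oplus\ker a$. Hence
$a\ne0$. Comparing dimensions also shows that $\Pi$ is the set of all $y$ with
$\beta(y,\Lambda)=0$.

Suppose $a$ divides $B$. Then $\beta(z,z)=0$ for all $z\in\Lambda$. The
coefficient of $t$ in $\beta(z+ty,z+ty)$ is $\beta(y,z)$, so $\beta$ vanishes
on $\Lambda\times\Lambda$. Therefore $\Lambda\subseteq\Pi$, and equality holds
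because $m\ge2$. It follows that $\beta(x,x^{(q^2)})=0$, contrary to
assumption.
\end{proof}

\subsection{}\label{correspondence}
\emph{The tangent correspondence.} Consider the divisor
\[
Z=\{(x,z)\in X\times X\mid \beta(z,x)=0\}.
\]
The fibre of $\pr_1\colon Z\to X$ over $x$ is $X\cap H_x$, which always has
dimension $m-1$. So every component of $Z$ dominates the first factor. By
\ref{section}, $Z$ is irreducible and generically reduced, and the generic
fibre of $\pr_1$ is geometrically integral and rational over $k(X)$.

Now let $z$ be a geometric point of $X$, and put $z'=z^{(1/q^2)}$. Then
$\beta(z,x)=\beta(x,z')^q$. Thus the fibre of $\pr_2$ over $z$ is the divisor
$X\cap H_{z'}$, taken with multiplicity $q$. If $z$ is good, this fibre is
irreducible by \ref{section}. In particular, $\pr_2$ has irreducible fibres.

\begin{prop}\label{basic}
There is a spanning map $\Aff^{2m-1}\rat X$.
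\end{prop}

\begin{proof}
By \ref{shioda}, there are a smooth rational variety $U$ and a dominant
morphism $U\to X$ which is finite and purely inseparable on function fields.
Form $U\times_XZ$ using $\pr_1$. Its generic fibre over $U$ is geometrically
integral and rational over $k(U)$. So it has a non-empty irreducible open
subscheme $W$ which is smooth over $U$, and $W$ is a rational variety of
dimension $2m-1$. Let $\varphi$ be the composite
\[
W\longrightarrow Z\xrightarrow{\ \pr_2\ }X.
\]
The extension $k(W)/k(Z)$ is purely inseparable. Hence $\varphi$, like $\pr_2$,
has irreducible fibres. Shrink $W$ so that $\varphi$ is flat.

Let $w\in W$ have image $(x,z)$ in $Z$. The fibre of $W\to U$ through $w$ is an
open subset of the smooth locus of the scheme $X\cap H_x$, and $\varphi$
restricts on it to the inclusion. So $x\ne z$, and $d\varphi(T_wW)$ contains
the hyperplane $T_z(X\cap H_x)$ of $T_zX$. This hyperplane is the tangent space
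at $z$ to the linear space $H_z\cap H_x$. If $w'$ has image $(x',z)$, then
$H_z\cap H_x=H_z\cap H_{x'}$ if and only if $x'^{(q)}$ is a linear combination
of $z^{(q)}$ and $x^{(q)}$, that is, if and only if $x'$ lies on the line
through $z$ and $x$.

Take $z$ to be general. The image of $W$ contains a dense open subset of $Z$.
Therefore, as $w$ runs through $\varphi^{-1}(z)$, the point $x$ runs through a
dense subset of $X\cap H_{z'}$, with $z'$ as in \ref{correspondence}. This is
an integral variety of degree $q+1$ and dimension $m-1\ge1$, and so it is not
contained in a line. We can thus find $w$ and $w'$ in $\varphi^{-1}(z)$ giving
distinct hyperplanes of $T_zX$. Then $(w,w',\dots,w')$ lies in $S(\varphi)$.
\end{proof}

\section{Changing the source}

In this section and the next, $X$ is again arbitrary. Irreducibility will be
deduced from that of a fibre square, a standard device in proofs of Bertini's
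theorem; compare~\cite{Jouanolou}.

\begin{prop}\label{moving}
Let $\varphi\colon\Aff^N\rat X$ be spanning, and let $V$ be a variety of
dimension $n>m$. Then there is a map $g\colon V\rat\Aff^N$ such that $\varphi g$
is defined and spanning. If $n\ge N$, we can take $g$ to be dominant.
\end{prop}

The proof is in \ref{proof-moving}.

\subsection{}\label{family}
\emph{The universal map.} Let $A\subseteq\Aff^N$ be a dense open subset on which
$\varphi$ is a flat morphism. We may suppose that $V$ is smooth and is closed
in an affine space. Let $M\subset\sO(V)$ be the space of restrictions of
polynomials of degree at most $2m-1$. For any distinct points $v_1,\dots,v_r$ of
$V$ with $r\le m$, the map
\begin{equation}\label{jets}
M\longrightarrow\bigoplus_{i=1}^r\sO_{V,v_i}/\m_{v_i}^2
\end{equation}
is surjective. Indeed, to obtain the $i$-th summand, multiply the polynomials
of degree at most one by $\prod_{j\ne i}l_j^2$, where $l_j$ is an affine linear
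function vanishing at $v_j$ and not at $v_i$.

Regard $P=M^N$ as an affine space whose points are morphisms $g\colon
V\to\Aff^N$. Put
\[
\sV=\{(v,g)\in V\times P\mid g(v)\in A\},
\]
a dense open subset of $V\times P$, and define
\[
\Phi\colon\sV\longrightarrow X\times P,\qquad (v,g)\mapsto(\varphi(g(v)),g).
\]

For $r\le m$, let $V_r\subset V^r$ be the variety of tuples of distinct points,
and let $\sV_r$ be the open subset of the $r$-fold fibre power of $\Phi$ lying
over $V_r$. By~(\ref{jets}), evaluation
\[
V_r\times P\longrightarrow V_r\times(\Aff^N)^r
\]
is a surjective map of vector bundles on $V_r$. The scheme $\sV_r$ is the
preimage of $V_r\times A^r_X$, and so it is a bundle of affine spaces over
$V_r\times A^r_X$. By \ref{spanning}, it is irreducible, and
\begin{equation}\label{dimension}
\dim\sV_r=\dim P+rn-(r-1)m .
\end{equation}

\begin{lemma}\label{bertini}
The map $\Phi$ is dominant and has irreducible fibres.
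\end{lemma}

\begin{proof}
Let $e$ be the dimension of the generic fibre of $\Phi$ over the closure of its
image. Then $e\ge n-m\ge1$. The fibre square of $\Phi$ contains an irreducible
subset of dimension $\dim\sV+e$, and this subset cannot lie in the diagonal. So
$\dim\sV+e\le\dim\sV_2$. By~(\ref{dimension}), we have $e=n-m$, and hence
$\Phi$ is dominant.

Let $Y$ be its generic fibre, an integral scheme over $K=k(X\times P)$. The
scheme $Y\times_KY$ has pure dimension $2e$, so the diagonal is nowhere dense
in it. The complement of the diagonal is the generic fibre of $\sV_2\to X\times
P$ and is therefore irreducible. Thus $Y\times_KY$ is irreducible, and
$K(Y)\otimes_KK(Y)$ has no non-trivial idempotents. If $K'\ne K$ were a finite
separable extension of $K$ inside $K(Y)$, the subring $K'\otimes_KK'$ would
contain one.
\end{proof}

\subsection{}\label{proof-moving}
\emph{Proof of \ref{moving}.} Let $S\subseteq\sV_m$ be the open set of tuples
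$(v_1,\dots,v_m,g)$ for which the spaces $d(\varphi g)(T_{v_i}V)$ span the
tangent space of $X$. It is not empty. For since $\varphi$ is spanning, there
are points $a_1,\dots,a_m\in A$ above a single point $x$, not necessarily
distinct, and vectors $\xi_i\in T_{a_i}A$ whose images form a basis of $T_xX$.
Choose distinct points $v_1,\dots,v_m\in V$. By~(\ref{jets}), there is a $g\in P$
with $g(v_i)=a_i$ and $\xi_i\in dg(T_{v_i}V)$ for all $i$.

The general fibre of $\Phi$ is infinite, so $\sV_m$ dominates $X\times P$. As
$\sV_m$ is irreducible, so does $S$. By this and \ref{bertini}, there is a dense
open subset $\Omega\subseteq X\times P$ which is contained in the image of $S$
and over which the fibres of $\Phi$ are geometrically irreducible.

Let $g$ be any point of the image of $\Omega$ in $P$, a dense open set. The
generic point of $X\times\{g\}$ lies in $\Omega$, and so $\varphi g\colon
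g^{-1}(A)\to X$ is dominant with irreducible fibres. It is flat over a dense
open subset $X_0$ of $X$. Choose $x\in X_0$ with $(x,g)\in\Omega$. A point of
$S$ above $(x,g)$ then shows that $\varphi g$ is spanning.

Finally, suppose $n\ge N$. By~(\ref{jets}), the maps $g$ whose differential is
surjective at a given point of $V$ form a dense open subset of $P$, and all of
them are dominant. \qed

\section{Fibres of large genus}

\subsection{}\label{genus}
Let $f\colon V\rat X$ be dominant with irreducible fibres, and suppose $\dim
V=m+1$. Put $E=k(X)$ and $L=k(V)$. The reduction of $L\otimes_E\bar E$ is a
field $L\bar E$. It is the function field of a smooth projective curve $C$ over
$\bar E$, and we call the genus of $C$ the \emph{genus of $f$}.

If $g\colon V'\rat V$ is dominant and generically finite and $fg$ has
irreducible fibres, then the curve of $fg$ maps onto that of $f$. So the genus
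of $fg$ is at least that of $f$.

\begin{prop}\label{large}
If there is a spanning map $\Aff^{m+1}\rat X$, then there are spanning maps
$\Aff^{m+1}\rat X$ of arbitrarily large genus.
\end{prop}

\begin{proof}
Write $L=k(t_0,\dots,t_m)$. We will use the following operation twice. Suppose
$t_i$ is not constant on $C$. Take $c\in k$ and a prime $\ell$ larger than both
$p$ and the degree of $t_i$ on $C$, and put
\[
L'=L\bigl((t_i-c)^{1/\ell}\bigr).
\]
This field is separable over $L$. It is again rational, with the root replacing
$t_i$ as a coordinate. Every zero and pole of $t_i-c$ on $C$ has order prime to
$\ell$, so the polynomial $T^\ell-(t_i-c)$ is irreducible over $L\bar E$. Hence
the new map $\Aff^{m+1}\rat X$ has irreducible fibres, and it is spanning by
\ref{separable}. Its curve is a tame cyclic cover of $C$ of degree $\ell$,
totally ramified over the zeros and poles of $t_i-c$.

Some coordinate, say $t_0$, is not constant on $C$. Replacing $t_1$ by
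$t_1+t_0$ if necessary, we may suppose that $t_1$ is not constant either. Apply
the operation to $t_0$. On the resulting curve, $t_1$ has separable degree at
least $\ell\ge3$. So for all but finitely many $c\in k$, the function $t_1-c$
has at least three distinct zeros there, as well as a pole. Now apply the
operation to $t_1$, with such a $c$ and a large prime $\ell'$. By the
Riemann--Hurwitz formula, the genus $\gamma$ of the result satisfies
\[
2\gamma-2\ \ge\ -2\ell'+4(\ell'-1),
\]
and so $\gamma\ge\ell'-1$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be the Fermat hypersurface of degree $q+1$ and dimension $m\ge2$. Every
variety $V$ of dimension greater than $m$ admits a fibration $V\rat X$. If
$\dim V=m+1$, it admits such fibrations of arbitrarily large genus.
\end{thm}

\begin{proof}
By \ref{basic} and \ref{moving}, there is a spanning map $V\rat X$, and it is a
fibration by \ref{criterion}.

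In particular, there is a spanning map $\Aff^{m+1}\rat X$. By \ref{large}, there
is one, say $\varphi$, whose genus exceeds any given bound. If $\dim V=m+1$,
then \ref{moving} gives a dominant map $g\colon V\rat\Aff^{m+1}$ such that
$\varphi g$ is spanning. By \ref{genus}, its genus is at least that of
$\varphi$.
\end{proof}

\section{Bases of dimension two}

In this section, $X$ is a smooth projective surface and $E=k(X)$.

\begin{lemma}\label{slope}
Let $f\colon V\rat X$ be an inseparable fibration, and put $L=k(V)$. Then $E$
has a $p$-basis $x,y$ such that, in $\Omega^1_L$, we have $dx\ne0$ and
$dy=\lambda\,dx$ with $\lambda\in L$ transcendental over $E$.
\end{lemma}

\begin{proof}
Take any $p$-basis $x,y$ of $E$. Since $E$ is algebraically closed in $L$, the
element $x$ is not a $p$-th power in $L$, and so $dx\ne0$ in $\Omega^1_L$. Since
$f$ is inseparable, $dy=\lambda\,dx$ for some $\lambda\in L$.

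Suppose $\lambda$ is algebraic over $E$, so that it lies in $E$. Extend $x$ to a
$p$-basis of $L$, and let $D$ be the corresponding partial derivative with
respect to $x$. Then $Dx=1$, $Dy=\lambda$, and $D^p=0$. The first two equations
show that $D$ preserves $E$. The first and the last show that its kernel on $E$
is a subfield of index $p$. As $[E:E^p]=p^2$, there is an element $h\in E$, not
in $E^p$, with $Dh=0$. But $dh=(Dh)\,dx=0$ in $\Omega^1_L$. So $h$ is a $p$-th
power in $L$, which is a contradiction.
\end{proof}

\begin{prop}\label{converse}
A map $f\colon V\rat X$ is a fibration if and only if it is spanning. In that
case, pull-back $\Sym^j\Omega^1_E\to\Sym^j\Omega^1_{k(V)}$ is injective for all
$j$.
\end{prop}

\begin{proof}
One direction is \ref{criterion}. Let $f$ be a fibration; it has irreducible
fibres. If it is separable, then $df$ is generically surjective, and both
assertions are clear.

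Otherwise, take $x,y,\lambda$ as in \ref{slope}. At a general point $v$, the
image of $df$ is the line spanned by $\partial_x+\lambda(v)\partial_y$. The map
$(f,\lambda)\colon V\rat X\times\Aff^1$ is dominant, so this line is not
constant along a general fibre. Thus $f$ is spanning. Finally, if $Q$ is a
non-zero binary form of degree $j$ over $E$, then $Q(dx,dy)$ pulls back to
$Q(1,\lambda)\,dx^j$, which is not zero.
\end{proof}

\begin{thm}\label{surfaces}
Suppose there is a fibration $\varphi\colon\PP^N\rat X$ for some $N$. Then every
variety of dimension at least three admits a fibration over $X$. Moreover, $X$
has no non-trivial connected finite \'etale cover, and
$H^0(X,\Sym^j\Omega^1_X)=0$ for all $j>0$.
\end{thm}

\begin{proof}
The first statement follows from \ref{converse} and \ref{moving}.

The map $\varphi$ is a morphism on an open set $U\subseteq\PP^N$ whose
complement has codimension at least two. By purity of the branch locus, $U$ is
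simply connected. So $\varphi$ lifts to any connected finite \'etale cover $X'$
of $X$. Then $k(X')$ embeds in $k(\PP^N)$ over $E$, and therefore $X'=X$. A
section of $\Sym^j\Omega^1_X$ pulls back to a section of
$\Sym^j\Omega^1_{\PP^N}$ on $U$. This extends to $\PP^N$ and hence is zero. By
\ref{converse}, the original section is zero.
\end{proof}

\subsection{}
\emph{Remark.} There is no such constraint on pluricanonical forms, because an
inseparable map kills $dx\wedge dy$. This is what leaves room for a base of
general type.

\section{Kodaira dimension}

We will use resolution of singularities in the following form: every projective
threefold over $k$ admits a birational morphism from a smooth projective
threefold. This is a theorem of Cossart and Piltant~\cite{CP1,CP2}.

\begin{thm}\label{iitaka}
Every threefold has a smooth projective model $V$ with a morphism $f\colon V\to
X$ to a smooth projective surface such that
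\begin{enumerate}
\item $f_*\sO_V=\sO_X$,
\item the canonical bundle of $X$ is ample,
\item the reduced geometric generic fibre is an irreducible curve of geometric
genus at least two, and
\item the generic fibre is a regular curve with ample dualizing sheaf.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be the Fermat surface of degree $q+1$, with $q\ge4$. Its canonical
bundle is $\sO_X(q-3)$, which gives~(2). By \ref{main}, a projective model of
the given threefold admits a fibration over $X$ of genus $\gamma\ge2$. Let $V$
be a resolution of the closure of its graph. Then (3) holds, and (1) follows
from the Stein factorization, since $X$ is normal and $E=k(X)$ is algebraically
closed in $k(V)$.

The generic fibre $Y$ is a regular projective curve over $E$ with
$H^0(Y,\sO_Y)=E$. Passing from a projective curve over $\bar E$ to its
reduction, and then to the normalization, induces surjections on $H^1$ of the
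structure sheaf. Therefore
\[
\dim_EH^1(Y,\sO_Y)=\dim_{\bar E}H^1(Y_{\bar E},\sO)\ \ge\ \gamma .
\]
By the Riemann--Roch theorem, $\deg\omega_Y\ge2\gamma-2>0$. This proves~(4).
\end{proof}

\begin{cor}\label{all}
For all integers $n>m\ge2$, there is a morphism $f\colon V\to X$ of smooth
projective varieties of dimensions $n$ and $m$, with $f_*\sO_V=\sO_X$, such that
\[
\kappa(V)=-\infty,\qquad \kappa(X)=m,\qquad \kappa(F)=n-m .
\]
Here $F$ may be taken to be either the generic fibre or a smooth projective
model of the reduced geometric generic fibre.
\end{cor}

\begin{proof}
Apply \ref{iitaka} to $\PP^3$ to obtain a morphism $V_0\to X_0$. Let $B$ and $B'$
be products of $m-2$ and $n-m-1$ smooth projective curves of genus two,
respectively, and take
\[
V_0\times B\times B'\longrightarrow X_0\times B .
\]
The assertions follow from \ref{iitaka}, flat base change, and the K\"unneth
formula for pluricanonical forms.
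\end{proof}

\begin{cor}
The field $k(t_1,t_2,t_3)$ has subfields that are algebraically closed in it and
are function fields of smooth surfaces with ample canonical bundle. The
geometric genus of these surfaces is unbounded.
\end{cor}

\begin{proof}
Take $V=\Aff^3$ and $m=2$ in \ref{main}. The Fermat surface of degree $q+1$ has
geometric genus $\binom q3$.
\end{proof}

\end{document}
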